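\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Average mean curvature in hyperbolic space]{The average mean curvature of outward minimizing hypersurfaces in hyperbolic space}
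\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how small the average mean curvature of a closed hypersurface in $\Hy^{n+1}$ can be when the hypersurface is outward minimizing. This class contains all convex hypersurfaces and all star-shaped, strictly mean convex ones.

First, for $n\ge4$, we prove that an outward minimizing hypersurface in a geodesic ball of radius $R$ has average mean curvature at least $n\coth R$, with equality only for the boundary of the ball. The best constant in the linear Minkowski inequality $\int H\ge C\,|\p\Omega|$ is therefore $n$, the mean curvature of a horosphere. This includes the critical case of $\Hy^5$. The constant previously known was $n-1$.

Second, for $n\in\{2,3,4\}$, we prove the inequality
$\int H\ge\frac{4(n-1)}3|\p\Omega|+\frac{n(4-n)}3|\Omega|$.
Truncated balls show that it is sharp, and that the best constant is smaller than $n$ when $n\le3$.

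The proofs use no curvature flow. We raise the mean curvature through a family of obstacle problems, and we bound the resulting gain in total mean curvature by a torsional rigidity, which in turn is bounded by a calibration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and statement of the problem}

Let $n\ge2$, and let $\Omega\subset\Hy^{n+1}$ be a nonempty bounded open set with smooth boundary. We write $H$ for the sum of the principal curvatures with respect to the outer unit normal $\nu$. Thus a geodesic sphere of radius $R$ has $H=n\coth R$, and a horosphere has $H=n$. Volume and area are both denoted by $|\cdot|$, and perimeter by $P$.

The set $\Omega$ is \emph{outward minimizing} if $P(\Omega)\le P(E)$ for every bounded set $E\supset\Omega$ of finite perimeter. Such a set has $H\ge0$. Convex sets are outward minimizing. So are star-shaped sets with $H>0$, because inverse mean curvature flow foliates their exterior by mean convex hypersurfaces \cite{Ger11}. For general $\Omega$, we let $\Omega^*$ be the largest set of least perimeter among bounded sets containing $\Omega$. This is the strictly outward minimizing hull \cite{HI01,FM22}.

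In Euclidean space, the average mean curvature of a large sphere tends to zero. In hyperbolic space it tends to $n$, and one may ask whether any other shape does better. In other words, one asks for the value of
\begin{equation}\label{eq:Theta}
\Theta_n:=\inf\left\{\frac1{|\p\Omega|}\int_{\p\Omega}H\ :\ \Omega\subset\Hy^{n+1}\text{ outward minimizing}\right\}.
\end{equation}
Large balls give $\Theta_n\le n$. The equality $\Theta_n=n$ is the large-area form of the question, going back to Santal\'o \cite{San63}, of whether spheres minimize total mean curvature at fixed area.

\subsection{Earlier work}

For convex hypersurfaces, Gallego and Solanes \cite{GS05} proved by integral geometry that $\int H>(n-1)|\p\Omega|$. Their bounds for the higher mean curvatures have the constants of the horosphere, but this one does not. Ge, Wang, and Wu \cite[Theorem~6.1]{GWW14} showed that spheres minimize $\int H$ at fixed area among horospherically convex hypersurfaces. In that class $H\ge n$ holds pointwise, so the question in \eqref{eq:Theta} does not arise.

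Curvature flows give sharp inequalities in larger classes, but for other functionals. The inequalities of Brendle, Hung, and Wang \cite{BHW16} and of de Lima and Gir\~ao \cite{dLG16} carry the weight $\cosh r$. Brendle, Guan, and Li \cite{BGL} bound $\int H-n|\Omega|$ from below by its value on the ball of the same area. Harvie \cite{Har24} and Pan and Yang \cite{PY24} extended these results to outward minimizing sets for $n\le6$. The linear consequence of the Brendle--Guan--Li inequality is
\begin{equation}\label{eq:BGL}
\int_{\p\Omega}H\ge(n-1)|\p\Omega|+n|\Omega|.
\end{equation}
Since $|\Omega|/|\p\Omega|$ can be arbitrarily small, this again gives the constant $n-1$.

In $\Hy^3$, spheres are not always optimal. Naveira and Solanes observed that large doubled discs have less total mean curvature (see \cite{Nat15}), and Hong \cite{Hon26b} found further counterexamples. For convex surfaces, Ghomi and Spruck \cite{GhS23} proved $(\int H)^2\ge16\pi|\p\Omega|+2|\p\Omega|^2$, and Hong \cite{Hon26a} added a volume term to this bound. To our knowledge, $\Theta_n$ has not been determined in the literature for any $n\ge2$.

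\subsection{Main results}

We make three contributions.
\begin{enumerate}
\item \textbf{Comparison with the circumscribed sphere.} For $n\ge4$, no outward minimizing hypersurface has smaller average mean curvature than a sphere enclosing it.
\item \textbf{A sharp inequality with a volume term.} For $n\le4$, we find exactly how far the total mean curvature can fall below $n|\p\Omega|$, in proportion to the nonnegative quantity $|\p\Omega|-n|\Omega|$.
\item \textbf{The critical dimension.} We show that $\Theta_n=n$ if and only if $n\ge4$.
\end{enumerate}
Both inequalities hold for arbitrary smooth sets when stated in terms of the hull and of $H_+=\max\{H,0\}$.

\begin{thm}[Comparison with the circumscribed sphere]\label{thm:ball}
Let $n\ge4$, and let $\Omega$ be an open set with smooth boundary contained in a geodesic ball $B_R\subset\Hy^{n+1}$. Then
\begin{equation}\label{eq:ball}
\int_{\p\Omega}H_+\ge n\coth R\;P(\Omega^*).
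\end{equation}
In particular, if $\Omega$ is outward minimizing, then $\int_{\p\Omega}H\ge n\coth R\,|\p\Omega|$, with equality if and only if $\Omega=B_R$.
\end{thm}

\begin{thm}[Sharp inequality in $\Hy^3$, $\Hy^4$, and $\Hy^5$]\label{thm:three}
Let $n\in\{2,3,4\}$, and let $\Omega\subset\Hy^{n+1}$ be a bounded open set with smooth boundary. Then
\begin{equation}\label{eq:three}
\int_{\p\Omega}H_+\ge nP(\Omega^*)-\frac{4-n}3\bigl(P(\Omega^*)-n|\Omega^*|\bigr).
\end{equation}
In particular, if $\Omega$ is outward minimizing, then
\begin{equation}\label{eq:three-om}
\int_{\p\Omega}H\ge\frac{4(n-1)}3|\p\Omega|+\frac{n(4-n)}3|\Omega|.
\end{equation}
\end{thm}

The right side of \eqref{eq:three-om} exceeds that of \eqref{eq:BGL} by $\frac{n-1}3(|\p\Omega|-n|\Omega|)$. This improvement is optimal, even among convex sets.

\begin{prop}[Sharpness]\label{prop:sharp}
Let $n\ge2$ and $t>\frac{n-4}3$. There is a smooth convex body $\Omega\subset\Hy^{n+1}$ such that
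\begin{equation}
\int_{\p\Omega}H-n|\p\Omega|<t\bigl(|\p\Omega|-n|\Omega|\bigr).
\end{equation}
\end{prop}

Taking $t=0$ when $n\le3$, we obtain the following consequence of the three statements.

\begin{cor}\label{cor:Theta}
If $n\ge4$, then $\Theta_n=n$, and the infimum is not attained. If $n\in\{2,3\}$, then $\frac43(n-1)\le\Theta_n<n$.
\end{cor}

\begin{remark}[Scope]\label{rem:scope}
Theorem~\ref{thm:ball} uses the circumradius. The inequality in which $R$ is the radius of the sphere with the same area as $\p\Omega$ is stronger, and we do not prove it. We also do not determine $\Theta_2$ or $\Theta_3$.
\end{remark}

\subsection{Outline of the proof}

For $0\le\be<n$, let $E_\be$ minimize $P(E)-\be|E|$ among sets containing $\Omega$. Nested families of this kind were used by Barozzi, Gonzalez, and Tamanini \cite{BGT87} to define the variational mean curvature. The boundary of $E_\be$ has $H\ge\be$, so the inequality $\int H\ge n|\p E_\be|$ becomes trivial as $\be\uparrow n$. The task is to compare the two ends of the family.

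The role of the dimension can be seen from a formal computation. Let $V(\be)=|E_\be|$. Only the part of $\p E_\be$ with $H=\be$ moves, and the first variation formula gives
\begin{equation}
\frac{d}{d\be}\int_{\p E_\be}(H-n)\le q(\be)V'(\be),\qquad q(\be):=(n-\be)\Bigl(1-\frac{n-1}n\be\Bigr).
\end{equation}
The function $q$ is first positive and then negative, and $\int_0^nq=n^2(4-n)/6$. If $V'$ were nondecreasing, the total change would be nonpositive for $n\ge4$.

We do not use any such monotonicity. Instead, we bound the change of $\int H$ by a torsional rigidity of the moving part of $\p E_\be$, and we bound that torsional rigidity by $P(E_\be)-n|E_\be|$. The second bound has the exact constant, which is necessary because $n=4$ leaves no room for loss.

\subsection{Organization of the paper}

Section~\ref{sec:hulls} introduces the sets $E_\be$. Section~\ref{sec:torsion} constructs two calibrations and proves the torsion estimate. Section~\ref{sec:mono} establishes a monotonicity formula, from which Section~\ref{sec:proofs} deduces Theorems~\ref{thm:ball} and \ref{thm:three}. Section~\ref{sec:sharp} proves Proposition~\ref{prop:sharp}, and Section~\ref{sec:open} lists some remaining questions.

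\section{Hulls of constant mean curvature}\label{sec:hulls}

In this section, we collect the properties of the obstacle problems. Throughout Sections~\ref{sec:hulls}--\ref{sec:proofs}, we fix $\Omega\subset B_R$, denote by $r$ the distance to the center of $B_R$, and write $H_\Omega$ for the mean curvature of $\p\Omega$.

\subsection{Existence and nesting}

For $0\le\be<n$, we minimize
\begin{equation}
J_\be(E):=P(E)-\be|E|
\end{equation}
among bounded sets $E\supset\Omega$ of finite perimeter. Since $\dv\p_r=n\coth r>n$, every such set satisfies $P(E)-P(E\cap B_R)\ge n|E\setminus B_R|$. Hence minimizers exist by the direct method, and they are contained in $\overline{B_R}$.

Let $E$ and $E'$ be minimizers for $\be<\be'$. Submodularity of the perimeter gives
\begin{equation}
J_\be(E)+J_{\be'}(E')\le J_\be(E\cap E')+J_{\be'}(E\cup E')\le J_\be(E)+J_{\be'}(E')-(\be'-\be)|E\setminus E'|,
\end{equation}
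so $E\subset E'$ up to a null set. By lower semicontinuity, the decreasing limit of minimizers as $\be'\downarrow\be$ minimizes $J_\be$. It is therefore the largest minimizer, and we call it $E_\be$. In particular, $E_0=\Omega^*$.

Set $V(\be):=|E_\be|$ and $P(\be):=P(E_\be)$. Comparing $E_\be$ with $E_{\be'}$ in both problems, we find
\begin{equation}\label{eq:PV}
\be\bigl(V(\be')-V(\be)\bigr)\le P(\be')-P(\be)\le\be'\bigl(V(\be')-V(\be)\bigr)\qquad(\be<\be').
\end{equation}
Thus $V$ and $P$ are bounded, nondecreasing, and right-continuous. They may have jumps.

\subsection{Regularity}

Let $Y$ be a compactly supported smooth extension of the outer normal of $\Omega$ with $|Y|\le1$. For every bounded set $F$, submodularity and the divergence theorem give $P(F\cup\Omega)\le P(F)+\|\dv Y\|_\infty|\Omega\setminus F|$. Consequently,
\begin{equation}
P(E_\be)\le P(F)+\Lambda|E_\be\triangle F|
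\end{equation}
with $\Lambda$ independent of $\be$. The standard theory of such almost minimizers therefore applies \cite{Tam82}, \cite[Part~III]{Mag12}. At a point of contact with $\p\Omega$, every tangent cone contains a half-space and hence is a half-space. Near such a point, $\p E_\be$ is a graph solving a quasilinear obstacle problem, so it is of class $C^{1,1}$ \cite{BK74,Ger85}. For $\be=0$, compare \cite[Theorem~1.3]{HI01}.

We take the closed representative of $E_\be$ whose boundary is the support of its perimeter measure, and we set
\begin{equation}
\Sigma_\be:=\p E_\be,\qquad C_\be:=\Sigma_\be\cap\p\Omega,\qquad D_\be:=\Sigma_\be\setminus\p\Omega.
\end{equation}
The contact sets $C_\be$ decrease with $\be$. The results just quoted give the following.

\begin{prop}[Regularity]\label{prop:reg}
Let $0\le\be<n$.
\begin{enumerate}[(i)]
\item There is a closed set $S_\be\subset D_\be$ of Hausdorff dimension at most $n-7$, empty if $n\le6$, such that $\Sigma_\be\setminus S_\be$ is locally a $C^{1,1}$ hypersurface. Moreover, $|\Sigma_\be\cap B_s(x)|\le Cs^n$ for $s\le1$, uniformly in $x$ and $\be$.
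\item The mean curvature of $\Sigma_\be$ equals $\be$ on $D_\be\setminus S_\be$. Almost everywhere on $C_\be$, it equals $H_\Omega$ and is at least $\be$.
\item As $\ep\downarrow0$, $\Sigma_{\be+\ep}\to\Sigma_\be$ in the Hausdorff distance. Near each compact subset of $\Sigma_\be\setminus S_\be$, the convergence is that of single-sheeted graphs in $C^1$.
\end{enumerate}
\end{prop}

The singular set is harmless. Since $\mathcal H^{n-2}(S_\be)=0$, we can cover it by finitely many balls with $\sum s_i^{n-2}$ as small as we wish. Taking the minimum of the usual cutoffs and using (i), we obtain for each $\delta>0$ a Lipschitz function $\zeta:\Hy^{n+1}\to[0,1]$ that vanishes near $S_\be$ and satisfies
\begin{equation}\label{eq:cutoff}
\int_{\Sigma_b}\bigl(1-\zeta^2+|\nabla\zeta|^2\bigr)\le\delta\qquad\text{for every }b\in[0,n).
\end{equation}
In particular, $\int_{\Sigma_\be}\dv_{\Sigma_\be}X=\int_{\Sigma_\be}H\langle X,\nu\rangle$ for every smooth vector field $X$. For $n\le6$, one simply takes $\zeta=1$.

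\subsection{The total mean curvature}

By Proposition~\ref{prop:reg}(ii),
\begin{equation}\label{eq:M}
M(\be):=\int_{\Sigma_\be}H=\be P(\be)+\int_{C_\be}(H_\Omega-\be),\qquad\text{and so}\qquad M(0)\le\int_{\p\Omega}H_+.
\end{equation}
Subtracting this formula at $\be$ and at $\be+\ep<n$, we obtain the exact identity
\begin{equation}\label{eq:DM}
M(\be+\ep)-M(\be)=\be\bigl(P(\be+\ep)-P(\be)\bigr)+\ep|D_{\be+\ep}|-F(\be,\ep),
\end{equation}
where
\begin{equation}\label{eq:F}
F(\be,\ep):=\int_{C_\be\setminus C_{\be+\ep}}(H_\Omega-\be)\ge0
\end{equation}
is the excess mean curvature of the part of $\p\Omega$ from which the hull detaches.

\section{Calibrations and the torsion estimate}\label{sec:torsion}

We now introduce the vector fields that carry the geometry of the ambient space, and we use them to bound a torsional rigidity of $D_\be$. For a unit vector $e$, we write $\dv_{e^\perp}X:=\dv X-\langle\nabla_eX,e\rangle$.

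\begin{mydef}\label{def:cal}
Let $\la\ge n$ and $h>0$. A \emph{$(\la,h)$-calibration} is a smooth vector field $X$ on $\overline{B_R}$ such that $|X|\le1$, $\dv X=h$, and
\begin{equation}\label{eq:cal}
\dv_{e^\perp}X\ge\la-2\bigl(1-\langle X,e\rangle\bigr)\qquad\text{for every unit vector }e.
\end{equation}
\end{mydef}

Given a calibration, we set $g:=1-\langle X,\nu\rangle\ge0$ on $\Sigma_\be$. By the divergence theorem,
\begin{equation}\label{eq:G}
G(\be):=P(\be)-hV(\be)=\int_{\Sigma_\be}g\ge0.
\end{equation}
Writing $H=Hg+H\langle X,\nu\rangle$ and using $H\ge\be$ and \eqref{eq:cal}, we also find
\begin{equation}\label{eq:end}
M(\be)\ge\la P(\be)+(\be-2)G(\be).
\end{equation}

\subsection{Two calibrations}

\begin{lemma}\label{lem:busemann}
For every $n\ge2$, the gradient of a Busemann function is an $(n,n)$-calibration.
\end{lemma}

\begin{proof}
This field $X$ has unit length, and $\nabla_eX=e-\langle X,e\rangle X$. Hence $\dv X=n$ and $\dv_{e^\perp}X=n-(1-\langle X,e\rangle^2)\ge n-2(1-\langle X,e\rangle)$.
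\end{proof}

\begin{lemma}\label{lem:radial}
Let $n\ge4$ and $\la=n\coth R$. There is a $(\la,h)$-calibration $X$ with $h<2\la-n$ and $|X|<1$ in $B_R$.
\end{lemma}

\begin{proof}
Let $a(r):=|B_r|/|\p B_r|$ and $k(r):=\coth r$. Then $a'=1-nka$ and $k'=1-k^2$. We set
\begin{equation}
h:=\frac1{a(R)},\qquad X:=h\,a(r)\,\p_r.
\end{equation}
The field $X$ is smooth, $\dv X=h$, and $ha'(R)=h-\la$.

\medskip\noindent\underline{Step 1: two inequalities for $a$.}
The substitution $\sinh t=s\sinh r$ in $\int_0^r\sinh^nt\,dt$ gives
\[
a=\int_0^1s^n(k^2-1+s^2)^{-1/2}\,ds.
\]
The logarithmic derivative in $r$ of the integrand is $k(k^2-1)/(k^2-1+s^2)\ge(k^2-1)/k\ge k-1$. Therefore
\begin{equation}\label{eq:a1}
a'\ge(k-1)a>0.
\end{equation}
In particular, $|X|<1$ in $B_R$ and $|X|=1$ on $\p B_R$.

Next, let $Q:=(n+1)k^2-2k-1>0$ and $\ell:=(nk-2)/(nQ)$. Direct differentiation gives
\begin{equation}
\bigl(\sinh^nr\,(a-\ell)\bigr)'=\sinh^nr\,(1-nk\ell-\ell')=\sinh^nr\,\frac{(2n+4)(k-1)(k^2-1)}{nQ^2}>0.
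\end{equation}
Both $a$ and $\ell$ vanish as $r\downarrow0$, so $a>\ell$. It follows that
\begin{equation}\label{eq:a2}
a''+2a'=n(k^2-1)a-(nk-2)a'=nQ(a-\ell)>0.
\end{equation}

\medskip\noindent\underline{Step 2: verification of \eqref{eq:cal}.}
Let $\tau=\langle e,\p_r\rangle$. By \eqref{eq:a1}, we have $ka-a'\le a$. Hence
\begin{align*}
h^{-1}\bigl(\langle\nabla_eX,e\rangle+2\langle X,e\rangle\bigr)
&=a'\tau^2+ka(1-\tau^2)+2a\tau\\
&=a'+2a-(1-\tau)\bigl(2a-(ka-a')(1+\tau)\bigr)\le a'+2a.
\end{align*}
By \eqref{eq:a2}, the right side is at most its value at $R$, which is $(h-\la+2)/h$. This is \eqref{eq:cal}.

\medskip\noindent\underline{Step 3: the bound on $h$.}
Since $n\ge4$, we have $nk-2\ge k+1$, and \eqref{eq:a2} gives $a'<n(k-1)a$. At $r=R$, this reads $h-\la<\la-n$.
\end{proof}

\subsection{The torsion estimate}

From now on, we use the abbreviations
\begin{equation}\label{eq:mc}
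m=m(\be):=n-\be,\qquad c=c(\be):=n-\frac{\be^2}n.
\end{equation}
Note that $c\ge m>0$. On a hypersurface with $H=\be$, the Jacobi operator $-\Delta+n-|A|^2$ is bounded above by $-\Delta+c$. The next lemma bounds the torsional rigidity of $D_\be$ for the latter operator. Its constant does not depend on the curvature of $\Sigma_\be$.

\begin{lemma}[Torsion estimate]\label{lem:torsion}
Let $X$ be a $(\la,h)$-calibration. Let $\phi\ge0$ be Lipschitz with compact support in $\Sigma_\be\setminus S_\be$, and suppose that $\phi=0$ on $C_\be$. Then
\begin{equation}\label{eq:torsion}
\int_{\Sigma_\be}\bigl(2\phi-c\phi^2-|\nabla\phi|^2\bigr)\le\frac2{m^2}\,G(\be).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\phi$ by $\min\{\phi,1/c\}$ does not decrease the left side. We may thus assume that $z:=1-c\phi$ takes values in $[0,1]$. Set
\begin{equation}
\psi:=\phi-\frac c2\phi^2=\frac{1-z^2}{2c},\qquad\text{so that}\qquad\nabla\psi=z\nabla\phi.
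\end{equation}
The tangential part of $X$ satisfies $|X^\top|^2\le1-(1-g)^2\le2g$. On $\{\psi>0\}$ we have $H=\be$, so \eqref{eq:cal} and $\la\ge n$ give
\begin{equation}
\dv_{\Sigma_\be}X^\top=\dv_{\nu^\perp}X-\be(1-g)\ge m-2g.
\end{equation}
We multiply by $2\psi/m$ and integrate by parts to obtain
\begin{equation}
\int2\psi\le\frac4m\int\psi g+\frac2m\int z|\nabla\phi|\sqrt{2g}
\le\frac2{mc}\int(1-z^2)g+\int|\nabla\phi|^2+\frac2{m^2}\int z^2g.
\end{equation}
Since $c\ge m$, the first and last terms on the right add up to at most $2m^{-2}\int g$.
\end{proof}

\section{A monotonicity formula}\label{sec:mono}

In this section, we fix a $(\la,h)$-calibration and control the change of $M$ along the family $E_\be$. By \eqref{eq:DM}, this requires a lower bound for $F(\be,\ep)$. We obtain one from the differential inequality satisfied by the distance between two nearby hulls. No regularity of the free boundary, and no differentiability in $\be$, is needed.

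\subsection{The detachment estimate}

\begin{lemma}\label{lem:step}
Let $0\le\be<n$ and $0<\theta\le c$, and set
\begin{equation}
Z_\ep:=|D_{\be+\ep}|-\frac{F(\be,\ep)}\ep-(c-\theta)\frac{V(\be+\ep)-V(\be)}\ep.
\end{equation}
Then
\begin{equation}\label{eq:step}
\limsup_{\ep\downarrow0}Z_\ep\le\frac{2\theta}{m^2}\,G(\be).
\end{equation}
\end{lemma}

\begin{proof}
Write $F=F(\be,\ep)$, $\Sigma'=\Sigma_{\be+\ep}$, and $D'=D_{\be+\ep}$. The right side of \eqref{eq:step} is nonnegative. We therefore only need to consider those $\ep$ for which $F\le\ep|D'|$, so that $F=O(\ep)$.

Fix $\delta>0$, and let $\zeta$ be as in \eqref{eq:cutoff}. Below, $C$ may depend on $\zeta$, $\be$, and $\theta$, but not on $\ep$. Integrals are over $\Sigma'$ unless stated otherwise.

\medskip\noindent\underline{Step 1: the distance between the hulls.}
In a neighborhood of the compact set $\Sigma_\be\cap\supp\zeta$, the signed distance $d$ to $\Sigma_\be$, positive outside $E_\be$, is of class $C^{1,1}$. The nearest point projection $\pi$ is Lipschitz there. By Proposition~\ref{prop:reg}(iii), for small $\ep$ this neighborhood contains $\Sigma'\cap\supp\zeta$, and $\pi$ is a bi-Lipschitz map from the part of $\Sigma'$ in it onto its image. We work on that part of $\Sigma'$.

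The function $w:=d|_{\Sigma'}\ge0$ is of class $C^{1,1}$, and it tends to zero in $C^1$. It vanishes on $C_{\be+\ep}$. It is positive almost everywhere on $D'$, because the mean curvatures of $\Sigma_\be$ and $\Sigma'$ agree almost everywhere on their intersection, whereas off $\p\Omega$ they are $\be$ and $\be+\ep$.

Let $\kappa_i$ be the principal curvatures of $\Sigma_\be$ at $\pi(x)$, which exist for almost every $x\in\Sigma'$ and are bounded. Set $f:=\sum\kappa_i-\be\ge0$. At $x$, the Hessian of $d$ annihilates $\nabla d$, and its other eigenvalues are
\begin{equation}
\frac{\kappa_i+\tanh w}{1+\kappa_i\tanh w}=\kappa_i+(1-\kappa_i^2)w+O(w^2).
\end{equation}
We have $\sum\kappa_i^2\ge\be^2/n$ and $\langle\nabla d,\nu\rangle=(1-|\nabla w|^2)^{1/2}$. The formula $\Delta w=\dv_{\nu^\perp}\nabla d-H\langle\nabla d,\nu\rangle$ on $\Sigma'$ therefore gives
\begin{equation}\label{eq:lapw}
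\Delta w\le f-\ep+cw+C\bigl(w^2+|\nabla w|^2\bigr)\qquad\text{almost everywhere on }D'.
\end{equation}
Almost everywhere on $\{w=0\}$, we have $\Delta w=0$.

\medskip\noindent\underline{Step 2: a lower bound for $F$.}
Set
\begin{equation}
v:=\min\Bigl\{\frac w\ep,\frac1\theta\Bigr\},\qquad y:=1-\theta v\in[0,1].
\end{equation}
On $\{y>0\}$, we have $w=\ep v\le\ep/\theta$ and $\nabla w=\ep\nabla v$. The area elements of $\Sigma'$ and $\Sigma_\be$ are related by
\begin{equation}\label{eq:jac}
(1-|\nabla w|^2)^{1/2}\,d\sigma'=\prod_i(\cosh w+\kappa_i\sinh w)\;\pi^*d\sigma.
\end{equation}
The projection $\pi$ is injective and fixes the points of $C_{\be+\ep}$, so the image of $D'\cap\supp\zeta$ misses $C_{\be+\ep}$. Also, $f(x)=0$ when $\pi(x)\notin C_\be$. Hence \eqref{eq:F} and \eqref{eq:jac} imply
\begin{equation}\label{eq:fF}
\int_{D'}\zeta^2yf\le(1+C\ep)F+C\ep^2\int\zeta^2|\nabla v|^2.
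\end{equation}
An integration by parts gives
\begin{equation}
\frac1\ep\int\zeta^2y\,\Delta w=\theta\int\zeta^2|\nabla v|^2-2\int\zeta y\langle\nabla\zeta,\nabla v\rangle.
\end{equation}
Combining this with \eqref{eq:lapw}, \eqref{eq:fF}, and $F=O(\ep)$, we obtain
\begin{equation}\label{eq:Flower}
\frac F\ep\ge\int_{D'}\zeta^2y(1-cv)+(\theta-C\ep)\int\zeta^2|\nabla v|^2-2\int\zeta|\nabla\zeta||\nabla v|-C\ep.
\end{equation}

\medskip\noindent\underline{Step 3: a lower bound for the volume.}
The open normal segment from $\pi(x)$ to $x$ lies in $E_{\be+\ep}\setminus E_\be$. Since $w\to0$ in $C^1$, $w\ge\ep v$, and $v\le1/\theta$, it follows that
\begin{equation}\label{eq:Vlower}
\frac{V(\be+\ep)-V(\be)}\ep\ge\int\zeta^2v-o(1).
\end{equation}

\medskip\noindent\underline{Step 4: conclusion.}
By \eqref{eq:cutoff}, $|D'|\le\int_{D'}\zeta^2+\delta$. We insert this, \eqref{eq:Flower}, and \eqref{eq:Vlower} into the definition of $Z_\ep$, and we use the identity
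\begin{equation}
1-y(1-cv)-(c-\theta)v=\theta(2v-cv^2).
\end{equation}
The result is
\begin{equation}
Z_\ep\le\theta\int\zeta^2(2v-cv^2)-(\theta-C\ep)\int\zeta^2|\nabla v|^2+2\int\zeta|\nabla\zeta||\nabla v|+\delta+o(1).
\end{equation}
Fix $\eta\in(0,1)$, and let $\phi:=\zeta v$. Young's inequality, \eqref{eq:cutoff}, and $v\le1/\theta$ give, for small $\ep$,
\begin{equation}
Z_\ep\le\theta\int\bigl(2\phi-c\phi^2-(1-\eta)|\nabla\phi|^2\bigr)+K\delta+o(1),
\end{equation}
where $K$ depends only on $\eta$ and $\theta$. We now apply Lemma~\ref{lem:torsion} on $\Sigma_{\be+\ep}$ to the function $(1-\eta)\phi$. Since $c(\be)\ge c(\be+\ep)$, we obtain
\begin{equation}
Z_\ep\le\frac{2\theta\,G(\be+\ep)}{(1-\eta)(m-\ep)^2}+K\delta+o(1).
\end{equation}
The function $G$ is right-continuous. Letting $\ep\downarrow0$, then $\delta\downarrow0$, and finally $\eta\downarrow0$ proves \eqref{eq:step}.
\end{proof}

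\subsection{The monotone quantity}

Let $\mu$ be an affine function of $\be$ with slope $\mu'>0$, and define
\begin{equation}\label{eq:L}
\Lc(\be):=M(\be)-\la P(\be)-\mu(\be)G(\be),\qquad
\gamma(\be):=\be(\la-\be)-\mu(\be)(h-\be).
\end{equation}

\begin{prop}[Monotonicity]\label{prop:mono}
Let $0\le\be_0<n$ and $s\ge0$. Suppose that, for every $\be\in[\be_0,n)$,
\begin{equation}\label{eq:hyp}
\la-\be+\mu(\be)\ge0\qquad\text{and}\qquad\gamma(\be)-s\ge\max\Bigl\{0,\;c-\frac{\mu'}2m^2\Bigr\}.
\end{equation}
Then $\Lc+sV$ is nonincreasing on $[\be_0,n)$. If also $\mu(n)\le n-2$, then $\Lc\ge0$ on $[\be_0,n)$.
\end{prop}

\begin{proof}
Let $\be_0\le\be<\be+\ep<n$, and write $[u]:=u(\be+\ep)-u(\be)$. By \eqref{eq:DM} and \eqref{eq:G},
\begin{equation}
[\Lc]=-\bigl(\la-\be+\mu(\be)\bigr)[P]+\mu(\be)h[V]+\ep|D_{\be+\ep}|-F(\be,\ep)-\ep\mu'G(\be+\ep).
\end{equation}
The first condition in \eqref{eq:hyp} allows us to use $[P]\ge\be[V]$ from \eqref{eq:PV}. Put $\theta:=\min\{c,\mu'm^2/2\}>0$. The second condition says that $\gamma-s\ge c-\theta$, so
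\begin{equation}\label{eq:incr}
[\Lc+sV]\le\ep|D_{\be+\ep}|-F(\be,\ep)-(c-\theta)[V]-\ep\mu'G(\be+\ep).
\end{equation}

This has two consequences for $u:=\Lc+sV$. First, the last three terms are nonpositive and $P$ is bounded, so $u(\be)-C\be$ is nonincreasing for some constant $C$. Second, since $2\theta/m^2\le\mu'$, Lemma~\ref{lem:step} shows that the upper right Dini derivative of $u$ is nonpositive at every point. A function for which $u(\be)-C\be$ is nonincreasing satisfies $u(b')-u(b)\le\int_b^{b'}u'$ for $b<b'$. Hence $u$ is nonincreasing.

Since $V$ is nondecreasing, $\Lc$ is nonincreasing as well. By \eqref{eq:end}, $\Lc(\be)\ge(\be-2-\mu(\be))G(\be)$, and $G$ is bounded and nonnegative. If $\mu(n)\le n-2$, then $\lim_{\be\uparrow n}\Lc(\be)\ge0$, which proves the last claim.
\end{proof}

\section{Proofs of the main inequalities}\label{sec:proofs}

It remains to choose the calibration and the function $\mu$. In both proofs we use the fact that an outward minimizing set satisfies $H\ge0$ and $P(0)=|\p\Omega|$.

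\subsection{Proof of Theorem~\ref{thm:ball}}

Take the calibration of Lemma~\ref{lem:radial}, so that $\la=n\coth R$ and $\sigma:=2\la-n-h>0$. Let $\mu(\be):=\be/2$. Then $\la-\be+\mu\ge0$, and
\begin{equation}\label{eq:gamma1}
\gamma(\be)=\frac\be2(m+\sigma),\qquad\frac\be2m-\Bigl(c-\frac{m^2}4\Bigr)=\frac{n-4}4\,c\ge0.
\end{equation}
Thus \eqref{eq:hyp} holds with $s=\sigma\be_0/2$ for every $\be_0\in[0,n)$. Moreover, $\mu(n)=n/2\le n-2$. Proposition~\ref{prop:mono} with $\be_0=0$ gives
\[
M(0)-\la P(0)=\Lc(0)\ge0,
\]
and \eqref{eq:ball} follows from \eqref{eq:M}.

Equality clearly holds for $\Omega=B_R$. Conversely, suppose that $\Omega$ is outward minimizing and $\int_{\p\Omega}H=\la|\p\Omega|$. Then $\Lc(0)\le0$. As $\Lc$ is nonnegative and nonincreasing, it vanishes identically. Proposition~\ref{prop:mono} with $\be_0>0$ now shows that $V$ is nonincreasing on $(0,n)$. By right-continuity, $E_\be=E_0$ for every $\be<n$.

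Letting $\be\uparrow n$ in \eqref{eq:end}, we find $0=\Lc(0)\ge(n-2)G(0)$. Hence $g=0$ on $\Sigma_0$. This forces $|X|=1$ on $\Sigma_0$, so $E_0=\overline{B_R}$. Since $H=0$ on $D_0$ and $H=\la$ on $\p B_R$, the set $D_0$ is empty. Thus $\p B_R\subset\p\Omega$. Finally, $|\p\Omega|=P(0)=|\p B_R|$, and we conclude that $\Omega=B_R$.\qed

\subsection{Proof of Theorem~\ref{thm:three}}

Choose any ball $B_R\supset\Omega$, and take the calibration of Lemma~\ref{lem:busemann}, so that $\la=h=n$. Let
\begin{equation}
\mu(\be):=\frac{n-4}3+\frac{2(n-1)}{3n}\,\be,\qquad\text{so that}\qquad\mu(n)=n-2.
\end{equation}
The affine function $n-\be+\mu(\be)$ is nonnegative at $\be=0$ and at $\be=n$, and hence in between. Furthermore,
\begin{equation}
\gamma(\be)=m(\be-\mu)=m\Bigl(\frac{4-n}3+\frac{n+2}{3n}\,\be\Bigr)=c-\frac{\mu'}2m^2,
\end{equation}
and this is nonnegative because $n\le4$. Proposition~\ref{prop:mono} with $\be_0=s=0$ gives
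\begin{equation}
M(0)\ge nP(0)+\frac{n-4}3\bigl(P(0)-nV(0)\bigr).
\end{equation}
Together with \eqref{eq:M}, this proves \eqref{eq:three}. Inequality \eqref{eq:three-om} follows because $|\Omega^*|\ge|\Omega|$.\qed

\section{Sharpness}\label{sec:sharp}

We prove Proposition~\ref{prop:sharp} by cutting many small caps from a large ball. That caps and thin bodies can beat the sphere in $\Hy^3$ is the theme of the counterexamples in \cite{Nat15,Hon26b}. Here we need the precise first-order effect of a small cap in every dimension.

Volume, area, and total mean curvature extend continuously to all convex bodies, since they are linear combinations of quermassintegrals \cite{GS05}. Every convex body is a limit of smooth convex bodies, as one sees in the Klein model. It is therefore enough to construct a piecewise smooth example. For such a body $K$, the total mean curvature $M(K)$ is the integral of $H$ over the smooth part of $\p K$ plus the integral of the exterior dihedral angle over the edges.

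\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Fix $\rho>0$, and let $\xi:=\sinh\rho$. For large $R$, consider a cap cut from $B_R$ by a totally geodesic hyperplane that meets $B_R$ in a disc of radius $\rho$. This cap lies within distance $2\rho$ of its apex.

Choose a maximal $5\rho$-separated set of $N_R$ points on $\p B_R$. Remove the cap with apex at each of these points, and call the resulting convex body $K_R$. The caps are disjoint. By maximality, and by monotonicity of the perimeter of convex sets, $N_R\ge|\p B_R|/|\p B_{5\rho}|$.

Consider a point of a flat face at distance $s$ from the center of that face. The angle $\alpha$ between $\p_r$ and the normal of the face satisfies $\sin\alpha=\tanh s/\tanh r$. As $R\to\infty$, we thus have $\tan\alpha\to\sinh s$ uniformly. In particular, the exterior angle along each edge tends to $\arctan\xi$. In the variable $u=\sinh s$, the area element of a face is $|\Sp^{n-1}|u^{n-1}(1+u^2)^{-1/2}du$.

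On the spherical part of $\p K_R$, we have $H-n=n(\coth R-1)\to0$. It follows that
\begin{equation}
\frac{M(K_R)-n|\p K_R|}{N_R|\Sp^{n-1}|}\longrightarrow
I_1(\xi):=\xi^{n-1}\arctan\xi-n\int_0^\xi\frac{u^{n-1}}{\sqrt{1+u^2}}\,du.
\end{equation}
Next, the divergence theorem gives
\begin{equation}
|\p K_R|-n|K_R|=\int_{\p K_R}\bigl(1-\langle\p_r,\nu\rangle\bigr)+n\int_{K_R}(\coth r-1).
\end{equation}
The last term is $o(|\p B_R|)$, and only the flat faces contribute to the first. Hence
\begin{equation}
\frac{|\p K_R|-n|K_R|}{N_R|\Sp^{n-1}|}\longrightarrow
I_2(\xi):=\int_0^\xi\Bigl(1-\frac1{\sqrt{1+u^2}}\Bigr)\frac{u^{n-1}}{\sqrt{1+u^2}}\,du.
\end{equation}
As $\xi\downarrow0$,
\begin{equation}
I_1(\xi)=\frac{n-4}{6(n+2)}\,\xi^{n+2}+O(\xi^{n+4}),\qquad
I_2(\xi)=\frac1{2(n+2)}\,\xi^{n+2}+O(\xi^{n+4}).
\end{equation}
Thus $I_1/I_2\to(n-4)/3$. The claim follows by taking $\rho$ small and then $R$ large.
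\end{proof}

\section{Remaining questions}\label{sec:open}

\medskip\noindent\textbf{From the circumradius to the area radius.}\quad
It is natural to ask whether, in $\Hy^5$, spheres minimize total mean curvature among outward minimizing hypersurfaces of given area. Proposition~\ref{prop:sharp} rules this out in $\Hy^3$ and $\Hy^4$, while Theorem~\ref{thm:ball} shows that the leading term for large area is correct in $\Hy^5$. Our argument loses information because $G$ measures the deviation from a fixed ball or horoball. A version of Lemma~\ref{lem:torsion} with the isoperimetric deficit in place of $G$ would avoid this loss.

\medskip\noindent\textbf{The constants in low dimensions.}\quad
Corollary~\ref{cor:Theta} gives $\frac43\le\Theta_2<2$ and $\frac83\le\Theta_3<3$. The examples of Section~\ref{sec:sharp} show that \eqref{eq:three-om} is optimal when $n|\Omega|/|\p\Omega|$ is close to one. They do not identify the optimal shapes when this ratio is small.

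\medskip\noindent\textbf{The volume term for $n\ge5$.}\quad
Proposition~\ref{prop:sharp} suggests that \eqref{eq:three-om} may hold in all dimensions. Our proof needs $\gamma\ge0$, and this fails near $\be=0$ when $n\ge5$. One would need an upper bound for the volume swept out by nearly minimal hulls.

\end{document}
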